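\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\title{A SHORT PROOF OF RATIONALITY OF INTEGRAL CYCLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\begin{document}

\begin{abstract}
Let $Q$ be a smooth projective quadric with first Witt index $>1$ over a field of characteristic $\neq 2$. By a theorem of Rapha\"el Fino, an integral cycle of small codimension which is defined over the function field of $Q$ is defined over the base field, up to an element of exponent $2$. We give a short proof. It comes down to the fact that a nonzero polynomial in $t+t^2$ has even degree.
\end{abstract}

\maketitle

A cycle given over an algebraic closure of a field $F$ is often easier to define over the function field of a quadric $Q$ than over $F$, and one would like to descend from $F(Q)$ to $F$. In characteristic $0$, Alexander Vishik showed that this is possible in small codimension. He treated Chow groups modulo $2$ in \cite{GPQ}, and integral Chow groups in \cite{RIC} under the assumption that $Q_{F(Q)}$ contains a line. Nikita Karpenko \cite{Var} and Rapha\"el Fino \cite{ARC,ARIC} replaced Vishik's symmetric operations by Steenrod operations. This covers every characteristic $\neq 2$, at the price of an element of exponent $2$ in the conclusion.

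This note contains a simpler proof of the integral result \cite[Theorem 3.1]{ARIC}. We keep the plan of \cite{ARIC}, which follows \cite{RIC}: spread the cycle out over $Q$, compose it with a correspondence having a parity property, and apply Steenrod operations. The final division by $2$ is as in \cite{Var,ARC}. Two steps are done differently.

First, we push cycles forward to the ambient projective space instead of restricting them to subquadrics. This push-forward commutes with the Steenrod operations, and all the relations we need become one polynomial identity (Proposition \ref{poly}). A comparison of degrees then replaces the binomial computations and the inductive choices of \cite[Lemmas 3.7--3.9]{ARIC}, as well as the power series lemma \cite[Lemma 3.13]{RIC} needed to conclude there.

Second, we obtain the correspondence from a line on $Q_{F(Q)}$ by an explicit formula (Lemma \ref{gamma}). Thus we use neither primordial cycles nor the result \cite[Proposition 83.2]{EKM} on their shape. The idea of applying Steenrod operations to cycles of this kind on $Q\times Q$ is due to Karpenko \cite{Witt}; a related computation with the first operation alone was made by Olivier Haution \cite[\S 6]{Hau}.

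The same argument, with no change, gives the stronger version \cite[Theorem 4.1]{ARIC}.

\tableofcontents

\section{Preliminaries: quadrics and correspondences}

Throughout, $F$ is a field of characteristic $\neq 2$. Varieties are integral, separated and of finite type. The integral Chow ring of a smooth variety $X$ is denoted by $CH(X)$, and $Ch(X):=CH(X)/2$. A field in subscript indicates extension of scalars.

Let $\iota:Q\hookrightarrow \mathbb{P}:=\mathbb{P}^{n+1}$ be a smooth quadric of dimension $n>0$ over $F$. We write $t$ for the hyperplane class of $\mathbb{P}$ and $h$ for its restriction to $Q$. For a smooth variety $X$, the embedding $Q\times X\hookrightarrow\mathbb{P}\times X$ is also denoted by $\iota$.

A correspondence $\alpha\in CH(Q\times X)$ acts on $b\in CH(Q)$ by
\[\alpha_*(b):=pr_*\big((b\times 1)\cdot\alpha\big)\in CH(X),\]
where $pr$ is the projection to $X$. Its composite with $\gamma\in CH(Q\times Q)$ is
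\[\alpha\circ\gamma:=p_{13*}(p_{12}^*\gamma\cdot p_{23}^*\alpha),\]
where the $p_{ij}$ are the projections of $Q\times Q\times X$. One has $(\alpha\circ\gamma)_*=\alpha_*\circ\gamma_*$ (see \cite[\S 62]{EKM}). We use the same notation modulo $2$.

By the projective bundle theorem, $Ch(\mathbb{P}^d\times X)=Ch(X)[u]/(u^{d+1})$, where $u$ is the hyperplane class, and the coefficient of $u^i$ in an element $\beta$ is $pr_*(u^{d-i}\beta)$. Since $h^{n+1}=0$, the projection formula gives, for $\alpha\in Ch(Q\times X)$,
\begin{equation}\label{push}
\iota_*(\alpha)=\sum_{k=0}^{n}\alpha_*(h^{n-k})\,t^{k+1}\quad\text{in }Ch(X)[t]/(t^{n+2}).
\end{equation}

\medskip

Now fix an integer $m$ with $0\leq m<n/2$. Let $K$ be an extension of $F(Q)$ such that $Q_K$ contains a linear subspace $L\simeq\mathbb{P}^m_K$. For $0\leq i\leq m$, let $l_i\in CH_i(Q_K)$ be the class of an $i$-dimensional linear subspace of $L$. Then
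\begin{equation}\label{low}
CH_i(Q_K)=\mathbb{Z}\cdot l_i\quad\text{and}\quad h^{n-i}_K=2l_i\qquad(0\leq i\leq m).
\end{equation}
Indeed, the decomposition of an isotropic quadric (see \cite[\S 70]{EKM}) gives $CH_0(Q_K)\simeq\mathbb{Z}$ and $CH_i(Q_K)\simeq CH_{i-1}(Q')$ for $0<i<n$, where $Q'$ is obtained by splitting off a hyperbolic plane. By induction, the groups in \eqref{low} are infinite cyclic. It remains to note that $l_i$ has degree $1$ and $h^{n-i}$ has degree $2$.

If $\alpha$ is defined over $F$ and $b$ over $K$, we abbreviate $(\alpha_K)_*(b)$ to $\alpha_*(b)$.

\begin{lemma}\label{spread}
Let $X$ be a smooth $F$-variety. For any $w\in CH^r(X_{F(Q)})$, there is $\alpha\in CH^r(Q\times X)$ such that $\alpha_*(l_0)=w_K$.
\end{lemma}

\begin{proof}
Restriction to the generic fiber $CH^r(Q\times X)\to CH^r(X_{F(Q)})$ is surjective (\cite[Corollary 57.11]{EKM}); let $\alpha$ be a preimage of $w$. The inclusion $F(Q)\subset K$ defines a rational point of $Q_K$, whose class is $l_0$ by \eqref{low}. So $\alpha_*(l_0)$ is the restriction of $\alpha_K$ to the fiber over this point, which is $w_K$.
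\end{proof}

\section{Preliminaries: Steenrod operations and projective space}

We keep the notation of Section 1. For a smooth variety $X$, let $S=\sum_{k\geq 0}S^k$ be the total cohomological Steenrod operation on $Ch(X)$, where $S^k$ raises codimension by $k$. We need only the following standard properties (see \cite[Chapter XI]{EKM} and \cite{Bros}; varieties which are not quasi-projective are covered by \cite[\S 10]{Bros}).

\begin{itemize}
\item[(S1)] $S$ is a ring homomorphism commuting with pull-backs and with extension of scalars.
\item[(S2)] If $\alpha\in Ch^r(X)$, then $S^0(\alpha)=\alpha$, $S^r(\alpha)=\alpha^2$, and $S^k(\alpha)=0$ for $k>r$. In particular, $S(t)=t+t^2$.
\item[(S3)] If $f:X'\to X$ is a projective morphism of smooth varieties, then
\[S(f_*\alpha)=f_*\big(c(f^*T_X-T_{X'})\cdot S(\alpha)\big),\]
where $c$ is the total Chern class and $T$ denotes the tangent bundle.
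\end{itemize}

The normal bundle of $\iota:Q\times X\hookrightarrow\mathbb{P}\times X$ is $\mathcal{O}(2)$, whose total Chern class is $1$ modulo $2$. Hence (S3) gives
\begin{equation}\label{commute}
S\circ\iota_*=\iota_*\circ S.
\end{equation}
For $\alpha\in Ch(Q\times X)$ and $\gamma\in Ch(Q\times Q)$, property (S3) for $p_{13}$ and property (S1) give the usual formula
\begin{equation}\label{comp}
S(\alpha\circ\gamma)=\big((c(-T_Q)\times 1)\cdot S(\alpha)\big)\circ S(\gamma).
\end{equation}

\begin{prop}\label{poly}
Let $Y$ be a smooth $F$-variety and let $z\in Ch^m(Q\times Y)$. For $0\leq k\leq m$, consider the elements
\[p_k:=S^k(z)_*(h^{n-k})\quad\text{and}\quad q_k:=S^k\big(z_*(h^{n-k})\big)\]
of $Ch^m(Y)$. Then one has the equality of polynomials
\[\sum_{k=0}^m p_k\,t^{k+1}=\sum_{k=0}^m q_k\,(t+t^2)^{k+1}.\]
\end{prop}

\begin{proof}
By \eqref{push}, the equality $\iota_*S(z)=S(\iota_*z)$ reads
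\[\sum_{k=0}^n S(z)_*(h^{n-k})\,t^{k+1}\equiv\sum_{k=0}^n S\big(z_*(h^{n-k})\big)\,(t+t^2)^{k+1}\pmod{t^{n+2}}.\]
Take the component in $Ch^m(Y)$ of each coefficient. The summands with $k>m$ disappear: on the left because $S^k(z)=0$, and on the right because $z_*(h^{n-k})\in Ch^{m-k}(Y)=0$. This gives the stated equality modulo $t^{n+2}$. Both of its sides have degree at most $2m+2<n+2$, so they are equal.
\end{proof}

\section{Main theorem}

Let $Y$ be a smooth $F$-variety, let $\overline{F}$ be an algebraic closure of $F$, and set $\overline{Y}:=Y_{\overline{F}}$. An element of $CH(\overline{Y})$ is \textit{rational} if it comes from $CH(Y)$. It is \textit{$F(Q)$-rational} if its image in $CH(Y_{\overline{F}(Q)})$ comes from $CH(Y_{F(Q)})$. It has \textit{exponent $2$} if it is killed by $2$.

We write $i_1$ for the Witt index over $F(Q)$ of a quadratic form defining $Q$. For anisotropic $Q$, this is the first Witt index. The condition $i_1>1$ means that $Q_{F(Q)}$ contains a line.

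The following is \cite[Theorem 3.1]{ARIC}. It is stated there for $m<[n/2]$; the proof below needs only $m<n/2$.

\begin{thm}\label{main}
Suppose that $m<n/2$ and $i_1>1$. If $\overline{y}\in CH^m(\overline{Y})$ is $F(Q)$-rational, then $\overline{y}$ differs from a rational element by an element of exponent $2$.
\end{thm}

\begin{proof}
There is nothing to prove for $m<0$, so let $m\geq 0$. The quadric $Q$ splits over $K:=\overline{F}(Q)$, so Section 1 applies to this field. We begin with the only step which uses the assumption $i_1>1$.

\begin{lemma}\label{gamma}
There is $\gamma\in Ch^n(Q\times Q)$ such that, in $Ch(Q_K)$,
\begin{itemize}
\item[1)] $\gamma_*(l_0)=l_0$;
\item[2)] $S(\gamma)_*(l_k)=0$ for every odd $k$ with $0\leq k\leq m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s$ be the hyperplane class of $L$. Restriction to $L\times Q_K$ followed by $\iota_*$ defines an additive map
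\[\Phi:Ch(Q\times Q)\longrightarrow Ch(L\times\mathbb{P}_K)=\mathbb{F}_2[s,t]/(s^{m+1},t^{n+2}).\]
It raises codimension by $1$, and it commutes with each $S^k$ by (S1) and \eqref{commute}. By the projection formula, $\Phi((1\times h)\cdot\rho)=t\,\Phi(\rho)$, and for $0\leq k\leq m$ the coefficient of $s^k$ in $\Phi(\rho)$ is $\iota_*(\rho_*(l_k))\in Ch(\mathbb{P}_K)$.

By Lemma \ref{spread}, applied to a line on $Q_{F(Q)}$, there is $\lambda\in Ch^{n-1}(Q\times Q)$ such that $\lambda_*(l_0)$ is the class of a line. Therefore
\[\Phi(\lambda)=\sum_{i=0}^m a_i\,s^it^{n-i}\qquad\text{with }a_i\in\mathbb{F}_2\text{ and }a_0=1.\]
We set
\[\gamma:=S^1(\lambda)+(n+1)(1\times h)\cdot\lambda.\]
Since $S^1(s^it^j)=(is+jt)\,s^it^j$, we have
\[\Phi(\gamma)=\sum_{i=0}^m a_i\big(i\,s^{i+1}t^{n-i}+(i+1)\,s^it^{n+1-i}\big).\]
Only even powers of $s$ occur in this sum, and the coefficient of $s^0$ is $t^{n+1}=\iota_*(l_0)$. As $S(s^2)=s^2+s^4$ and $S(t)=t+t^2$, only even powers of $s$ occur in $\Phi(S(\gamma))=S(\Phi(\gamma))$ as well.

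Thus 1) and 2) hold after applying $\iota_*$. All the cycles in 1) and 2) have components of dimension $\leq m$ only, and $\iota_*:Ch_i(Q_K)\to Ch_i(\mathbb{P}_K)$ is injective for $i\leq m$ by \eqref{low}.
\end{proof}

We return to the theorem. Let $R$ be the image of $CH(Y)\to CH(Y_K)$. Extension of scalars induces a homomorphism of graded groups
\[\psi:Ch(Y)\longrightarrow R/2R.\]
We claim that
\begin{equation}\label{goal}
2y_K\in 2R\qquad\text{for every }y\in CH^m(Y_{F(Q)}).
\end{equation}

By Lemma \ref{spread}, there is $x\in CH^m(Q\times Y)$ with $x_*(l_0)=y_K$. Note that $2y_K=x_*(h^n)_K$ belongs to $R$. We apply Proposition \ref{poly} to
\[z:=(x\bmod 2)\circ\gamma\in Ch^m(Q\times Y),\]
and we compute $\psi(p_k)$ for $k=0$ and for odd $k$.

\medskip

\textit{The element $\psi(p_0)$ is the class of $2y_K$.} Let $\tilde{\gamma}\in CH^n(Q\times Q)$ represent $\gamma$. By Lemma \ref{gamma} 1), we have $\tilde{\gamma}_*(l_0)=a\,l_0$ with $a$ odd. The cycle $x_*(\tilde{\gamma}_*(h^n))$ represents $p_0$, and over $K$ it becomes $a\cdot 2y_K$. This is congruent to $2y_K$ modulo $2R$, because $2y_K\in R$.

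\medskip

\textit{For odd $k\leq m$, one has $\psi(p_k)=0$.} Let $\sigma\in CH^{\geq n}(Q\times Q)$ represent $S(\gamma)$. By \eqref{comp}, there is $\xi\in CH(Q\times Y)$ such that $\xi\circ\sigma$ represents $S(z)$. By Lemma \ref{gamma} 2) and \eqref{low}, the cycle $\sigma_*(l_k)$ is an integral linear combination of the cycles $2l_i=h_K^{n-i}$ with $i\leq k$. So $\sigma_*(l_k)=b_K$ for some $b\in CH(Q)$, and
\[\big((\xi\circ\sigma)_*(h^{n-k})\big)_K=2\,\xi_*(\sigma_*(l_k))=2\,\xi_*(b)_K\in 2R.\]
Hence $\psi$ kills $S(z)_*(h^{n-k})$, and so it kills its component $p_k$ of codimension $m$.

\medskip

Proposition \ref{poly} gives an equality of polynomials with coefficients in $R/2R$:
\[\sum_{k=0}^m\psi(p_k)\,t^{k+1}=\sum_{k=0}^m\psi(q_k)\,(t+t^2)^{k+1}.\]
The left side contains only odd powers of $t$. The right side, if nonzero, has even degree. So both sides vanish. In particular $\psi(p_0)=0$, which proves \eqref{goal}.

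Finally, choose $y\in CH^m(Y_{F(Q)})$ with $y_K=\overline{y}_K$. By \eqref{goal}, there is $\delta\in CH^m(Y)$ with $2\overline{y}_K=2\delta_K$. The extension $K/\overline{F}$ is purely transcendental, so $CH(\overline{Y})\to CH(Y_K)$ is injective. Therefore $2(\overline{y}-\delta_{\overline{F}})=0$.
\end{proof}

\section{A stronger version of the main theorem}

We keep the notation of Section 3. It is not necessary to pass to an algebraic closure, and we recover \cite[Theorem 4.1]{ARIC}, whose model in characteristic $0$ is \cite[Proposition 3.7]{RIC}.

\begin{thm}
Suppose that $m<n/2$ and $i_1>1$. Let $E$ be an extension of $F$ over which $Q$ has Witt index $>m$. Then for every $y\in CH^m(Y_{F(Q)})$ there is $\delta\in CH^m(Y)$ such that $y_{E(Q)}-\delta_{E(Q)}$ has exponent $2$.
\end{thm}

\begin{proof}
We may assume $m\geq 0$. The proofs of Lemma \ref{gamma} and of \eqref{goal} use only the two properties of $K$ required in Section 1: it contains $F(Q)$, and $Q_K$ contains an $m$-dimensional linear subspace. Both hold for $K=E(Q)$, and for this field \eqref{goal} is the assertion.
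\end{proof}

\end{document}
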